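\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\allowdisplaybreaks

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}

\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\pb}{\mathbb{P}}
\newcommand{\ve}{\varepsilon}
\newcommand{\Kve}{K_\varepsilon}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\TV}[1]{\|#1\|_{\mathrm{TV}}}
\DeclareMathOperator{\KL}{KL}
\DeclareMathOperator{\Var}{Var}

\title{Birth-death sampling with finitely many particles: Unbiased dynamics, potential-independent mixing and the mean-field limit}
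\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The birth-death dynamics, which is the spherical Hellinger gradient flow of relative entropy, approaches a Gibbs measure $\pi$ at a rate that does not depend on the potential. This is a statement about densities. We prove that a finite system of particles can have the same property. We construct a jump process of $N$ particles in $\R^d$ that is reversible with respect to $\pi^{\otimes N}$ for every kernel bandwidth. Up to an error exponentially small in $N$, the joint law of all the particles converges in total variation at a rate that depends neither on the potential nor on the dimension. The number of particles required is governed by the mass of the lightest mode, and not by the barriers or distances between modes. It grows at least exponentially with the dimension, and in fixed dimension it is optimal up to a logarithm. One initial particle per mode suffices for mixing in time close to $\log N$. Finally, for an arbitrary positive target density, we show that the system converges to the birth-death dynamics on the whole space, uniformly in time.
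\end{abstract}

\noindent\textbf{\textit{Keywords:}} birth-death dynamics; interacting particles; metastability; mixing time; propagation of chaos.

\section{Introduction}

Consider the problem of drawing samples from a Gibbs measure
\[
\pi(x)=\frac1Z e^{-V(x)},\qquad x\in\R^d,
\]
when $V$ can be evaluated and $Z$ is unknown. If $V$ has several wells, a local sampler such as Langevin dynamics needs a time exponential in the height of the barriers to give each well its correct weight. Running many independent copies does not correct the weights, even if every well is occupied from the start.

\subsubsection*{Birth-death dynamics, and the passage to particles}

Lu, Lu and Nolen \cite{LLN} proposed to move mass directly between the wells, by means of the equation
\begin{equation}\label{BD}\tag{BD}
\partial_t\rho_t=-\rho_t\Big(\log\frac{\rho_t}{\pi}-\int\rho_t\log\frac{\rho_t}{\pi}\ud x\Big).
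\end{equation}
Lu, Slep\v{c}ev and Wang \cite{LSW} proved that if $\rho_0\ge e^{-M}\pi$, then $\KL(\rho_t|\pi)$ decays like $e^{-t}$ after a time of order $\log M$, whatever the potential.

An algorithm has only finitely many particles, and must replace $\rho_t$ by a kernel density estimate. In the schemes of \cite{LLN,LSW} this introduces a bias. For the kernelized equation studied in \cite{LSW}, convergence to \eqref{BD} is known for smooth solutions on the torus, no rate of convergence in time is available, and the link with the particle scheme is heuristic. Later mean-field limits hold on bounded time intervals (see Section~\ref{sec:related}). The property that motivates the method has therefore been established only for infinitely many particles. This leads to the following question:

\smallskip
{\em Is there a finite particle system, with mean-field limit \eqref{BD}, whose law approaches the target at a potential-independent rate?}
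\smallskip

We answer it affirmatively.

\subsubsection*{An unbiased particle system, and its long-time convergence}

In our system a particle dies at $x$ and is reborn at a point $z$ drawn from the kernel density estimate of the \emph{other} particles. The rate of this move is chosen so that $\pi^{\otimes N}$ is exactly reversible and so that the net flux between $x$ and $z$ is the one prescribed by \eqref{BD}.

Let $P_t$ be the law of the $N$ particles, started independently from $\rho_0\ge e^{-M}\pi$. Theorem~\ref{thm:main} gives, for $N\gtrsim e^M\Theta\log\Theta$ and all $t\ge0$,
\[
\TV{P_t-\pi^{\otimes N}}\le\sqrt{2N(M+2)\KL(\rho_0|\pi)}\;e^{-(1-\eta)t/2}+\text{an error exponentially small in }\frac{Ne^{-M}}{\Theta}.
\]
Here $\eta$ is small when the bandwidth resolves the wells, and $\Theta$ is, roughly, the reciprocal of the mass of the lightest mode. Neither depends on the barriers. After a time of order $\log N$, the ensemble is thus close in total variation to $N$ independent exact samples.

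The proof does not pass through the mean-field limit. For \eqref{BD}, the key fact is that a lower bound on $\rho_t/\pi$ improves with time. An empirical measure has no such lower bound. There is also a new obstruction: by reversibility an isolated particle hardly ever dies, so it is not available to be reborn elsewhere. We show that, in \emph{every} configuration that covers the target, the death rates are large enough on average. This rests on a dimension-free inequality for positive definite kernels (Lemma~\ref{lem:spread}). It follows that with high probability the particle counts in small cells obey almost the same lower bound $\exp(-Me^{-t})$ as the solution of \eqref{BD}. On that event the system coincides with a process that dissipates entropy at least as fast as independent resampling from $\pi$ at a rate close to one.

\subsection{Contributions}

\begin{itemize}
\item We introduce a particle version of \eqref{BD} that has no bias, does not use $Z$, and creates particles at new locations (Section~\ref{sec:system}).
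\item We prove that it converges at a universal rate for fixed $N$ (Theorem~\ref{thm:main}). In fixed dimension, the remaining error and the number of particles are optimal, up to a constant in the exponent and a logarithmic factor respectively (Proposition~\ref{prop:lower}).
\item We prove that one initial particle per mode suffices for mixing in time $(1+2\eta)\log N$ (Theorem~\ref{thm:seed}). This holds uniformly over mixtures with arbitrarily distant components, and uniformly as the temperature tends to zero.
\item We prove propagation of chaos towards \eqref{BD} itself, in total variation, on $\R^d$ and uniformly in time, with no regularity assumption on $\pi$ (Theorem~\ref{thm:chaos}).
\end{itemize}

These results concern the system introduced here, and not the schemes of \cite{LLN,LSW}. They do not remove the curse of dimensionality of kernel density estimation. The method also does not find modes that the initial particles miss.

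\subsection{Related works}\label{sec:related}

The convergence of \eqref{BD} is studied in \cite{LLN,LMS,LSW,DP}, and other kernel approximations in \cite{PHHV,ZM}. Lazi\'c, Liu and Majka \cite{LLM} prove propagation of chaos for weighted particles approximating several kernelized flows, including the one in \cite{LSW}. For these flows their result holds at fixed bandwidth, on a compact domain and on bounded time intervals.

Proposals drawn from a kernel density estimate of the ensemble, with a Metropolis correction, go back at least to Warnes \cite{Warnes}. Two later works are the closest to ours. Lindsey, Weare and Zhang \cite{LWZ} construct a teleporting ensemble that preserves $\pi^{\otimes N}$. They derive its mean-field limit formally, relate it to the gradient flow of the $\chi^2$-divergence, and prove convergence of the limit equation on finite state spaces. Clart\'e, Diez and Feydy \cite{CDF} study collective proposals on a compact domain, and use the persistence of a lower bound on $\rho_t/\pi$ at the mean-field level. Their finite-particle estimate contains a term that grows exponentially in time, with constants depending on $\pi$. To our knowledge, no barrier-independent mixing bound at fixed $N$ was known for any of these samplers.

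Multimodal targets can be treated in other ways. Annealed sequential Monte Carlo has a cost polynomial in the inverse temperature for double-well potentials, without knowledge of the modes \cite{HIS}. Given a point in each mode, the tempering method of \cite{LS} has polynomial bounds under assumptions on the tilts of the components. Initialization with samples that already have the correct weights is analyzed in \cite{KLV}, and reweighting after sampling in \cite{Mon}.

\section{An unbiased birth-death particle system}\label{sec:system}

Throughout, $\pi$ is an everywhere positive Borel probability density, $N\ge3$ and $\Pi=\pi^{\otimes N}$. We write $\TV{\mu-\nu}=\sup_A|\mu(A)-\nu(A)|$. We use the Student kernel
\[
K(x)\propto(1+|x|^2)^{-(d+3)/2},\qquad \int K=1,\qquad \Kve(x)=\ve^{-d}K(x/\ve).
\]
It is the law of $G/\sqrt S$, where $G$ is a standard Gaussian vector and $S$ is an independent $\chi^2_3$ variable. Hence it is a mixture of centered Gaussians and has identity covariance. Moreover
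\begin{equation}\label{eq:K}
|\nabla\log K|\le\frac{d+3}2,\qquad K*K\le2^{d+4}K.
\end{equation}
The second bound holds because $\max(|y|,|x-y|)\ge|x|/2$, so that $K*K(x)\le2K(x/2)$.

For a configuration $\bx=(x_1,\dots,x_N)$, put
\[
\hat\rho=\frac1N\sum_j\Kve(\cdot-x_j),\qquad \hat\rho_i=\frac1{N-1}\sum_{j\ne i}\Kve(\cdot-x_j),\qquad r_i=\frac{\hat\rho_i}{\pi}.
\]
For $a,b>0$ define
\begin{equation}\label{eq:c}
c(a,b)=\int_{1/N}^{1-1/N}\frac{ab\ud\theta}{\theta a+(1-\theta)b},\qquad
c_\infty(a,b)=\int_0^1\frac{ab\ud\theta}{\theta a+(1-\theta)b}=ab\,\frac{\log a-\log b}{a-b},
\end{equation}
and let $\psi(a)=c(a,1)$ and $\psi_\infty(a)=c_\infty(a,1)$. Write $\bx^{i,z}$ for $\bx$ with $x_i$ replaced by $z$. The particle system $(X^1_t,\dots,X^N_t)$ is the jump process with generator
\begin{equation}\label{BDN}\tag{$\mathrm{BD}_N$}
\mathcal Lf(\bx)=\sum_{i=1}^N\int c_i(\bx,z)\big(f(\bx^{i,z})-f(\bx)\big)\,\pi(\mathrm dz),\qquad c_i(\bx,z)=c\big(r_i(x_i),r_i(z)\big).
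\end{equation}
We denote its law by $P_t$, and the law of its first $k$ particles by $P^k_t$.

The process can be simulated exactly, without knowing $Z$. At rate $\log N$, particle $i$ chooses $j\ne i$ uniformly and proposes $z=x_j+\ve\xi$ with $\xi\sim K$. It accepts with probability $\psi(q)/\log N$, where
\[
q=\frac{\hat\rho_i(x_i)\,e^{V(x_i)}}{\hat\rho_i(z)\,e^{V(z)}},\qquad \psi(q)=\frac q{q-1}\log\frac{(N-1)q+1}{q+N-1}.
\]
One unit of time costs on average $N\log N$ evaluations of $V$ and $O(N^2\log N)$ evaluations of $K$.

Since $r_i$ does not depend on $x_i$ and $c$ is symmetric, $c_i(\bx,z)$ is unchanged when $x_i$ and $z$ are exchanged. Therefore $\Pi$ is reversible, for every $\ve$ and $N$. The choice of $c$ is explained by the identity
\begin{equation}\label{eq:flux}
\int c_\infty\Big(\frac\rho\pi(x),\frac\rho\pi(z)\Big)\big(\pi(x)\rho(z)-\rho(x)\pi(z)\big)\ud z=-\rho(x)\int\Big(\log\frac\rho\pi(x)-\log\frac\rho\pi(z)\Big)\rho(z)\ud z,
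\end{equation}
whose right side is that of \eqref{BD}. Up to a factor $2$, the value $\theta=1/2$ in \eqref{eq:c} is Barker's acceptance rule \cite{Barker}. In logarithmic variables, $\psi_\infty$ is the Bernoulli function of the Scharfetter--Gummel scheme \cite{SG}.

\begin{lemma}\label{lem:c}
The function $c$ is symmetric, increasing, concave and homogeneous of degree one, and $y\mapsto c(1/y,b)$ is convex. Furthermore:
\begin{enumerate}
\item[(i)] $(1-2/N)\min(a,b)\le c(a,b)\le b\log N$.
\item[(ii)] $\int c(a,r(z))\,\pi(\mathrm dz)\le\psi(a)\le\psi_\infty(a)\le1+\log_+a$ whenever $\int r\ud\pi=1$.
\item[(iii)] $(1-a)\psi(a)\ge\big(1-\frac2{Na}\big)\,a\log(1/a)$ for $a\le1$.
\item[(iv)] $|c(a,b)-c(a',b)|\le b\,|\log(a/a')|$ and $|c(a,b)-c(a,b')|\le c(a,b)\,|b'/b-1|$.
\end{enumerate}
\end{lemma}
\begin{proof}
The integrand in \eqref{eq:c} is the harmonic mean $(\theta/b+(1-\theta)/a)^{-1}$. It lies between $a$ and $b$ and is at most $b/\theta$. This gives the first assertions and (i). Part (ii) follows from Jensen's inequality and the formula $\psi_\infty(a)=a\log a/(a-1)$. For $a\le1$ and $b=1$ the integrand lies in $[a,1]$, so $\psi_\infty(a)-\psi(a)\le2/N\le2\psi_\infty(a)/(Na)$, which is (iii). The first bound in (iv) follows from
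\[
a\,\partial_ac(a,b)\le\int_0^1\frac{ab^2\ud\theta}{(\theta a+(1-\theta)b)^2}=b.
\]
For the second, monotonicity and homogeneity show that $c(a,b')/c(a,b)$ lies between $1$ and $b'/b$.
\end{proof}

For couplings we use independent Poisson random measures, one per particle, with intensity $\mathrm dt\,\pi(\mathrm dz)\ud v$ on $[0,\infty)\times\R^d\times[0,\infty)$. Particle $i$ jumps to $z$ at an atom $(t,z,v)$ if $v\le c_i(\bx,z)$.

The entropy dissipation of a density $F$ with respect to $\Pi$ is
\[
\mathcal D(F)=\frac12\sum_i\iint c_i(\bx,z)\big(F(\bx)-F(\bx^{i,z})\big)\log\frac{F(\bx)}{F(\bx^{i,z})}\,\pi(\mathrm dz)\,\Pi(\mathrm d\bx).
\]

\begin{lemma}\label{lem:ent}
Suppose $\KL(P_0|\Pi)<\infty$, and let $F_t=\mathrm dP_t/\mathrm d\Pi$. Then
\begin{equation}\label{eq:EDI}
\KL(P_t|\Pi)+\int_0^t\mathcal D(F_s)\ud s\le\KL(P_0|\Pi).
\end{equation}
Let $\gamma:[0,\infty)\to[0,1]$ be continuous, and let $\tilde P_t$ be the law of the process started from $P_0$ with rates $\max\{c_i,\gamma(t)\}$ in place of $c_i$. Then
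\begin{equation}\label{eq:floor}
\KL(\tilde P_t|\Pi)\le\exp\Big(-\int_0^t\gamma(s)\ud s\Big)\KL(P_0|\Pi).
\end{equation}
\end{lemma}
\begin{proof}
Both generators are bounded and symmetric with respect to $\Pi$. If $F_0$ is bounded above and away from zero, the same holds at later times, and differentiation gives \eqref{eq:EDI} with equality. For the second process the dissipation is at least $\gamma(t)$ times the dissipation with all rates equal to one. For a function $f$ of one variable, Jensen's inequality gives
\[
\frac12\iint(f(x)-f(z))\log\frac{f(x)}{f(z)}\,\pi(\mathrm dx)\pi(\mathrm dz)=\int f\log f\ud\pi-\int f\ud\pi\int\log f\ud\pi\ge\operatorname{Ent}_\pi f.
\]
Apply this in each coordinate and use the subadditivity of entropy for product measures \cite[Chapter 4]{BLM}. The dissipation is then at least $\gamma(t)\KL(\tilde P_t|\Pi)$, and \eqref{eq:floor} follows. For general $F_0$, truncate above and below and normalize. The initial entropies converge, the solutions converge in $L^1(\Pi)$, and Fatou's lemma applies to the left sides.
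\end{proof}

\section{Potential-independent convergence of the particle system}

We first recall the result for densities that we wish to reproduce.

\begin{theorem}[{\cite[Section 2]{LSW}}]\label{thm:LSW}
Let $\rho_0\ge e^{-M}\pi$ and $\KL(\rho_0|\pi)<\infty$. The solution of \eqref{BD} is $\rho_t=\Psi_t\,\pi\,(\rho_0/\pi)^{e^{-t}}$, where the normalizing constant satisfies $1\le\Psi_t\le e^{Me^{-t}}$, and
\[
\KL(\rho_t|\pi)\le Me^{-t}+e^{-t+Me^{-t}}\KL(\rho_0|\pi).
\]
\end{theorem}

For particles we need to relate the bandwidth to the target.

\begin{assumption}\label{ass}
There are $\eta\in(0,1/4]$ and $\Theta\ge2$ such that, everywhere on $\R^d$,
\begin{align}
\Kve*\sqrt\pi&\ge e^{-\eta/25}\sqrt\pi,\tag{A1}\label{A1}\\
\pi&\le\Theta\,\ve^d\,(\Kve*\pi)^2.\tag{A2}\label{A2}
\end{align}
\end{assumption}

Condition \eqref{A1} says that the bandwidth resolves the peaks of $\pi$. If $\nabla^2V\le L\,\mathrm{Id}$, Jensen's inequality gives $\Kve*\sqrt\pi\ge e^{-Ld\ve^2/4}\sqrt\pi$. So \eqref{A1} holds for $\ve^2\le\eta/(7Ld)$, however nonconvex $V$ is.

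Condition \eqref{A2} holds for some $\Theta$ whenever $\pi(x)\le C(1+|x|)^{-2d-6}$, because $\Kve*\pi$ is bounded below by a multiple of $K$. Where $\pi$ is comparable to $\Kve*\pi$, it says that a cube of side $\ve$ has mass at least of order $1/\Theta$. It imposes no lower bound on $\pi$ between the modes. Section~\ref{sec:ex} shows that $\Theta$ stays bounded as barriers grow.

\begin{theorem}\label{thm:main}
There is a constant $C=C(d,\eta)$ with the following property. Suppose that Assumption~\ref{ass} holds, that $\rho_0\ge e^{-M}\pi$, that $h:=\KL(\rho_0|\pi)<\infty$, and that
\[
N\ge Ce^M\Theta\log\Theta.
\]
If $P_0=\rho_0^{\otimes N}$, then for all $1\le k\le N$ and all $t\ge0$,
\begin{equation}\label{eq:main}
\TV{P^k_t-\pi^{\otimes k}}\le\sqrt{2k(M+2)h}\;e^{-(1-\eta)t/2}+\big(1+\log(1+h)\big)\exp\Big(-\frac{Ne^{-M}}{C\Theta}\Big).
\end{equation}
\end{theorem}

The first term corresponds, through Pinsker's inequality, to entropy decay at rate $1-\eta$ after a time $\log(M+2)$. This is the behavior in Theorem~\ref{thm:LSW}, and the term contains no constant depending on $V$ or $d$ other than $M$ and $h$. The proof gives $C=(d/\eta)^{O(d)}$.

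The next result needs no lower bound on the initial density. A bounded number of well-placed particles is enough, and all the others may start in a single mode.

\begin{theorem}\label{thm:seed}
Let $B\ge2$, and suppose that Assumption~\ref{ass} holds with $\Theta=B$ and that $\KL(P_0|\Pi)\le BN$. Suppose there is a set $S$ of at most $B$ indices such that, almost surely,
\begin{equation}\label{eq:seed}
\pi\le B\sum_{j\in S}\Kve(\cdot-X_0^j)\quad\text{and}\quad\ve^d\pi(X^i_0)\ge\frac1B\ \text{ for all }i.
\end{equation}
Then for every $\delta>0$ there is $N_0=N_0(d,\eta,B,\delta)$ such that, if $N\ge N_0$,
\[
\TV{P_t-\pi^{\otimes N}}\le\delta\qquad\text{for all }t\ge(1+2\eta)\log N.
\]
\end{theorem}

\subsection{Birth and death rates in a cell}

In this subsection and the next, Assumption~\ref{ass} is in force. Unless stated otherwise, $C$ denotes constants depending only on $d$ and $\eta$. We put
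\[
\sigma=\eta/25\le1/100,\qquad u=\Kve*\pi.
\]
By \eqref{A1} and Jensen's inequality, $\pi\le e^{2\sigma}u$.

The first lemma says that particles cannot arrange themselves so that the estimated density is much smaller than $\pi$ at most of their positions. It is a weighted form of Willerton's inequality between the spread and the magnitude of a positive definite metric space \cite{Wil}.

\begin{lemma}\label{lem:spread}
For every configuration, $\displaystyle\frac1N\sum_i\frac{\pi(x_i)}{\hat\rho(x_i)}\le e^{2\sigma}$.
\end{lemma}
\begin{proof}
Call the left side $\Sigma$. For nonnegative measures let $\langle\mu,\nu\rangle=\iint\Kve(x-y)\,\mu(\mathrm dx)\nu(\mathrm dy)$. This form satisfies the Cauchy--Schwarz inequality because $K$ is a mixture of Gaussians. Take
\[
\mu=\frac1N\sum_i\alpha_i\delta_{x_i},\qquad\alpha_i=\frac{\sqrt{\pi(x_i)}}{\hat\rho(x_i)},\qquad\nu=\sqrt\pi\ud x.
\]
From $2\alpha_i\alpha_j\le\alpha_i^2+\alpha_j^2$ we get $\langle\mu,\mu\rangle\le\frac1N\sum_i\alpha_i^2\hat\rho(x_i)=\Sigma$. Young's inequality gives $\langle\nu,\nu\rangle\le1$, and \eqref{A1} gives $\langle\mu,\nu\rangle\ge e^{-\sigma}\Sigma$. Hence $e^{-2\sigma}\Sigma^2\le\Sigma$.
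\end{proof}

Partition $\R^d$ into congruent half-open cubes $Q$ of diameter $2\sigma\ve/(d+3)$. By \eqref{eq:K},
\begin{equation}\label{eq:harnack}
\Kve(x-y)\le e^\sigma\Kve(x'-y)\qquad\text{for all }y\text{ and all }x,x'\text{ in the same cube}.
\end{equation}
Consequently $u$ and $\hat\rho$ vary by a factor at most $e^\sigma$ on each cube. Since $\int u=1$, for every $s>0$,
\begin{equation}\label{eq:count}
\text{the set }\{\ve^du\ge s\}\text{ meets at most }C/s\text{ cubes}.
\end{equation}

\begin{lemma}\label{lem:cells}
There are $w=1/(C\Theta)$ and a family of at most $1/w$ disjoint sets, called cells, such that:
\begin{enumerate}
\item[(i)] each cell $A$ lies in one cube, $\pi(A)\ge w$, and $\ve^d\pi\ge1/(C\Theta)$ on $A$;
\item[(ii)] $\pi$ varies by a factor at most $e^{2\sigma}$ on each cell;
\item[(iii)] the union $G$ of the cells satisfies $\Kve*(\pi\one_G)\ge e^{-\sigma}u$ everywhere.
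\end{enumerate}
\end{lemma}
\begin{proof}
Let $\tau=2^{-d-7}\sigma$, and let $J$ be the least integer with $e^{(2-J)\sigma}\le\tau$. For each cube $Q$ consider the sets
\[
A=\big\{x\in Q:\ e^{(1-j)\sigma}<\pi(x)/u(x)\le e^{(2-j)\sigma}\big\},\qquad0\le j<J.
\]
Declare $A$ to be a cell if $\pi(A)\ge(\tau/J)\int_Qu$. Property (ii) holds because $\pi/u$ and $u$ each vary by at most $e^\sigma$. On a cell we have $\pi/u\ge\tau/2$, so \eqref{A2} gives $\ve^du\ge\tau/(2\Theta)$ there. This yields (i), and (i) bounds the number of cells.

Points in none of the sets $A$ satisfy $\pi\le\tau u$. Adding the sets that were rejected, we get $\pi(Q\setminus G)\le2\tau\int_Qu$ for every cube. By \eqref{eq:harnack} and \eqref{eq:K},
\[
\Kve*(\pi\one_{G^c})\le2\tau e^\sigma\Kve*u\le2^{d+5}\tau e^\sigma u\le\frac\sigma2u.
\]
Since $1-\sigma/2\ge e^{-\sigma}$, this proves (iii).
\end{proof}

Let $n_A$ be the number of particles in the cell $A$. We call a configuration \emph{$a$-covering} if $n_A\ge aN\pi(A)$ for every cell. The total rates of jumps that end in $A$ and that start in $A$ are
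\[
\Gamma_A^+=\sum_i\int_Ac_i(\bx,z)\,\pi(\mathrm dz),\qquad\Gamma_A^-=\sum_{i:\,x_i\in A}\int c_i(\bx,z)\,\pi(\mathrm dz).
\]
We call a cube \emph{crowded} if it contains at least $4/\sigma$ particles. If $z$ lies in a crowded cube, then $N\hat\rho(z)\ge(4/\sigma)e^{-\sigma}\Kve(0)$ by \eqref{eq:harnack}, while each particle contributes at most $\Kve(0)$ to $N\hat\rho(z)$. Also $N\ge4/\sigma$. Thus
\begin{equation}\label{eq:crowded}
e^{-\sigma}\hat\rho(z)\le\hat\rho_i(z)\le e^\sigma\hat\rho(z)\qquad\text{for all }i\text{ and all }z\text{ in a crowded cube}.
\end{equation}

The next lemma is the main deterministic estimate. The rates $\Gamma_A^\pm$ can depend strongly on the configuration, but they do so through a common factor.

\begin{lemma}\label{lem:rates}
There is $C_1=C_1(d,\eta)$ such that the following holds for every $a$-covering configuration with $aN\ge C_1\Theta$. First, $r_i\ge e^{-5\sigma}a$ on $\R^d$ for all $i$. Second, for each cell $A$ there is $s_A\ge e^{-6\sigma}a$ with
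\[
\Gamma_A^+\ge e^{-10\sigma}N\pi(A)\,\psi(s_A),\qquad\Gamma_A^-\le e^{4\sigma}n_A\,\psi(s_A).
\]
\end{lemma}
\begin{proof}
Take $C_1$ so large that $C_1\Theta w\ge4/\sigma$. Every cell then contains at least $4/\sigma$ particles.

\smallskip
\noindent\emph{Step 1: the density estimate.} Since $n_A-1\ge e^{-\sigma}n_A$, we obtain from \eqref{eq:harnack} and Lemma~\ref{lem:cells}(iii) that
\begin{equation}\label{eq:kde}
\hat\rho_i(z)\ge\frac1N\sum_A(n_A-1)\inf_{y\in A}\Kve(z-y)\ge e^{-2\sigma}a\,\Kve*(\pi\one_G)(z)\ge e^{-3\sigma}a\,u(z).
\end{equation}
As $u\ge e^{-2\sigma}\pi$, the first claim follows. Fix $z_A\in A$ and put $s_A=\hat\rho(z_A)/\pi(z_A)$. By \eqref{eq:crowded}, $s_A\ge e^{-\sigma}r_i(z_A)\ge e^{-6\sigma}a$. By \eqref{eq:crowded}, \eqref{eq:harnack} and Lemma~\ref{lem:cells}(ii),
\begin{equation}\label{eq:sA}
e^{-4\sigma}s_A\le r_i(z)\le e^{4\sigma}s_A\qquad\text{for all }i\text{ and all }z\in A.
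\end{equation}
Together with Lemma~\ref{lem:c}(ii), this gives the bound on $\Gamma_A^-$.

\smallskip
\noindent\emph{Step 2: enough particles can move.} Let $I$ be the set of $i$ such that $x_i$ lies in a crowded cube or $\ve^du(x_i)\le\sigma a/\Theta$. By \eqref{eq:count}, the other particles lie in at most $C\Theta/a$ cubes, none of which is crowded. Their number is at most $\sigma N/2$ if $C_1$ is large. So $|I|\ge e^{-\sigma}N$.

If $x_i$ lies in a crowded cube, then $1/r_i(x_i)\le e^\sigma\pi(x_i)/\hat\rho(x_i)$. If $\ve^du(x_i)\le\sigma a/\Theta$, then \eqref{eq:kde} and \eqref{A2} give
\[
\frac1{r_i(x_i)}\le\frac{e^{3\sigma}\pi(x_i)}{a\,u(x_i)}\le\frac{e^{3\sigma}\Theta\ve^du(x_i)}a\le\sigma e^{3\sigma}.
\]
By Lemma~\ref{lem:spread}, therefore, $\sum_{i\in I}1/r_i(x_i)\le e^{3\sigma}(1+\sigma)N\le e^{4\sigma}N$. The harmonic mean of the numbers $r_i(x_i)$, $i\in I$, is thus at least $e^{-5\sigma}$. By the convexity of $y\mapsto c(1/y,s_A)$,
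\[
\sum_ic(r_i(x_i),s_A)\ge|I|\,c(e^{-5\sigma},s_A)\ge e^{-6\sigma}N\psi(s_A).
\]
By \eqref{eq:sA}, $\Gamma_A^+$ is at least $e^{-4\sigma}\pi(A)$ times the left side.
\end{proof}

\subsection{Proofs of the convergence theorems}

Both theorems are deduced from the following estimate.

\begin{proposition}\label{prop:core}
Let $M_0\ge1$ and $Ne^{-M_0}\ge2C_1\Theta$. Suppose $H_0:=\KL(P_0|\Pi)<\infty$, and let $\delta_0$ be the probability that the initial configuration is not $2e^{-M_0}$-covering. Then
\begin{equation}\label{eq:core}
\TV{P_t-\Pi}\le\sqrt{2M_0H_0}\;e^{-(1-\eta)t/2}+\delta(t),
\end{equation}
where
\[
\delta(t)=\delta_0+\frac1w\Big(e^{-\sigma wNe^{-M_0}}+tN(\log N)\,e^{-\sigma^2wN}\Big).
\]
If $P_0$ is exchangeable, then $\TV{P_t^k-\pi^{\otimes k}}$ obeys the same bound with $kH_0/N$ in place of $H_0$.
\end{proposition}
\begin{proof}
Put
\[
\lambda=1-25\sigma=1-\eta,\qquad y(t)=\exp(-M_0e^{-\lambda t}),\qquad a(t)=(1-17\sigma)y(t).
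\]
Then $y'=\lambda y\log(1/y)$ and $a(t)N\ge C_1\Theta$. Let $T_*$ be the infimum of the times $t$ at which the configuration is not $a(t)$-covering.

\smallskip
\noindent\emph{Step 1: $\pb(T_*\le t)\le\delta(t)$.} For each cell let
\[
\Phi_A=\exp\big(\sigma(N\pi(A)a(t)-n_A)\big).
\]
A jump into $A$ multiplies $\Phi_A$ by $e^{-\sigma}$, and a jump out of $A$ multiplies it by $e^\sigma$. Counting a jump within $A$ as one of each only increases the drift, because $e^\sigma+e^{-\sigma}\ge2$. Since $1-e^{-\sigma}\ge\sigma e^{-\sigma}$ and $e^\sigma-1\le\sigma e^\sigma$,
\begin{equation}\label{eq:drift}
(\partial_t+\mathcal L)\Phi_A\le\sigma\Phi_A\big(N\pi(A)a'-e^{-\sigma}\Gamma_A^++e^\sigma\Gamma_A^-\big).
\end{equation}
Let $t<T_*$, so that Lemma~\ref{lem:rates} applies. Suppose first that $n_A\le(a+\sigma)N\pi(A)$. Then
\[
\frac{e^{-\sigma}\Gamma_A^+-e^\sigma\Gamma_A^-}{N\pi(A)}\ge e^{5\sigma}\psi(s_A)\big(e^{-16\sigma}-a-\sigma\big)\ge e^{5\sigma}(1-17\sigma)(1-y)\,\psi(s_A).
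\]
Monotonicity and homogeneity of $c$ give $\psi(s_A)\ge e^{-6\sigma}(1-17\sigma)\psi(y)$. As $Ny\ge4/\sigma$, Lemma~\ref{lem:c}(iii) gives $(1-y)\psi(y)\ge e^{-\sigma}y\log(1/y)$. The last display is therefore at least
\[
e^{-2\sigma}(1-17\sigma)^2\,y\log(1/y)\ge\lambda(1-17\sigma)\,y\log(1/y)=a',
\]
and the right side of \eqref{eq:drift} is nonpositive.

If instead $n_A>(a+\sigma)N\pi(A)$, then $\Phi_A\le e^{-\sigma^2wN}$. Since $a'\le1$ and $\Gamma_A^-\le N\log N$, the right side of \eqref{eq:drift} is at most $N(\log N)e^{-\sigma^2wN}$.

If the initial configuration is $2e^{-M_0}$-covering, then initially $\Phi_A\le e^{-\sigma wNe^{-M_0}}$ for every cell. At time $T_*$, right continuity gives $\sum_A\Phi_A\ge1$. Dynkin's formula for $\sum_A\Phi_A$, stopped at $t\wedge T_*$, proves the claim.

\smallskip
\noindent\emph{Step 2: entropy decay.} For $t<T_*$, Lemmas~\ref{lem:c}(i) and~\ref{lem:rates} give, for all $i$ and $z$,
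\[
c_i(\bx,z)\ge(1-2/N)e^{-5\sigma}a(t)\ge e^{-6\sigma}(1-17\sigma)y(t)\ge\lambda y(t).
\]
Consider the second process of Lemma~\ref{lem:ent} with $\gamma=\lambda y$, built from the same initial configuration and Poisson measures. It coincides with \eqref{BDN} before $T_*$, so $\TV{P_t-\tilde P_t}\le\delta(t)$. Moreover
\[
\int_0^t\lambda y\ud s\ge\lambda t-\int_0^\infty\lambda\min(1,M_0e^{-\lambda s})\ud s=\lambda t-\log M_0-1.
\]
By \eqref{eq:floor}, $\KL(\tilde P_t|\Pi)\le eM_0H_0e^{-\lambda t}$, and Pinsker's inequality gives \eqref{eq:core}. In the exchangeable case we first apply Han's inequality \cite[Chapter 4]{BLM}, in the form
\begin{equation}\label{eq:han}
\KL(\tilde P^k_t|\pi^{\otimes k})\le\frac kN\KL(\tilde P_t|\Pi).\qedhere
\end{equation}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Proposition~\ref{prop:core} with $M_0=M+2$ and $H_0=Nh$. Initially $n_A$ is binomial with mean at least $e^{-M}N\pi(A)$. Since $2e^{-2}<1/2$, Chernoff's bound gives $\delta_0\le w^{-1}\exp(-wNe^{-M}/8)$. Put
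\[
\nu=\frac{Ne^{-M}}\Theta,\qquad T=2\nu+2\log\big(2N(M+2)(1+h)\big)\le CN\big(1+\log(1+h)\big).
\]
For $t\le T$, the left side of \eqref{eq:main} is at most the first term of \eqref{eq:main} plus $\delta(T)$. For $t>T$ it is at most $\TV{P_T-\Pi}$, because $\Pi$ is invariant, and \eqref{eq:core} bounds this by $e^{-\nu/2}+\delta(T)$. Finally,
\[
\delta(T)\le C\Theta e^{-\nu/C}+C\big(1+\log(1+h)\big)\,\Theta^4(N/\Theta)^3e^{-N/(C\Theta)}.
\]
By hypothesis $N/\Theta\ge\nu$, and $\nu$ exceeds a large multiple of $\log\Theta$. The prefactors can therefore be absorbed into the exponentials, which gives \eqref{eq:main}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:seed}]
In this proof constants may also depend on $B$, and $N$ is large. We show that every cell is populated by the time $t_0=(\log N)^{-1/2}$.

A particle that lies in a cell, or at its initial position, has $\ve^d\pi(x_i)\ge1/C$. Hence $r_i(x_i)\le C$, and by Lemma~\ref{lem:c}(ii) it jumps at a total rate at most some constant $C_2$. Let $T_1$ be the first time at which a particle of $S$ has jumped or more than $N/4$ particles have jumped. A union bound and Markov's inequality give $\pb(T_1\le t_0)\le(B+4)C_2t_0$.

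Consider a time before $T_1$. By \eqref{eq:seed}, $r_i\ge1/(BN)$ on $\R^d$ for all $i\notin S$. Let $I$ be the set of particles outside $S$ that have not yet jumped and lie in crowded cubes. The initial positions lie in at most $C$ cubes by \eqref{eq:count}, so $|I|\ge N/2$. By \eqref{eq:crowded} and Lemma~\ref{lem:spread}, the harmonic mean of $r_i(x_i)$ over $I$ is at least $1/4$. For $s\le1/N$ we have $\psi(s)\ge\frac s2\log(N-1)$, directly from \eqref{eq:c}. By convexity, particles of $I$ therefore jump into a given cell at a total rate at least
\[
w\,\frac N2\,c\Big(\frac14,\frac1{BN}\Big)\ge\frac{wN}8\,\psi\Big(\frac1{BN}\Big)\ge\frac{\log N}C.
\]

Count the particles in a given cell that have jumped at least once. Until $T_1$, this count increases at rate at least $C^{-1}\log N$ and decreases at rate at most $C_2$ times its value. It can thus be coupled to dominate, until $T_1$, the immigration-death process with these rates started from zero. At time $t_0$ that process is Poisson with mean at least $C^{-1}\sqrt{\log N}$. There are at most $C$ cells. So, with probability $1-o(1)$, each cell contains at least $L_N=C^{-1}\sqrt{\log N}$ particles at time $t_0$, after enlarging $C$.

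Apply Proposition~\ref{prop:core} to the initial law $P_{t_0}$, with $e^{-M_0}=L_N/(2N)$. Then $\delta_0=o(1)$, $Ne^{-M_0}\to\infty$ and $1\le M_0\le\log N$, while $H_0\le BN$ by \eqref{eq:EDI}. At $t=(1+2\eta)\log N$ we obtain
\[
\TV{P_t-\Pi}\le C\sqrt{N\log N}\;N^{-(1-\eta)(1+2\eta)/2}+o(1).
\]
This tends to zero because $(1-\eta)(1+2\eta)>1$, and the left side is nonincreasing in $t$.
\end{proof}

\subsection{Examples and optimality}\label{sec:ex}

\begin{example}[Mixtures]\label{ex:mix}
Let $\pi=\sum_lw_l\pi_l$ with all $w_l\ge w_*$, and suppose each $\pi_l$ satisfies Assumption~\ref{ass} with the same $\ve,\eta,\Theta_0$. Minkowski's inequality and the positivity of the terms give
\[
(\Kve*\sqrt\pi)^2\ge\sum_lw_l(\Kve*\sqrt{\pi_l})^2,\qquad(\Kve*\pi)^2\ge w_*\sum_lw_l(\Kve*\pi_l)^2.
\]
Hence $\pi$ satisfies Assumption~\ref{ass} with $\Theta=\Theta_0/w_*$, wherever the components are located.

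For instance, let $\pi_l\propto e^{-V_l}$ with $m\,\mathrm{Id}\le\nabla^2V_l\le L\,\mathrm{Id}$ and $m>0$, and take $\ve^2=\eta/(7Ld)$. After translating and scaling so that $V_l$ is minimal at $0$ and $L=1$, we have $\pi_l\le Ce^{-|x|^2/C}$, and $\pi_l\ge1/C$ on the unit ball. So $\Theta_0$ depends only on $d,\eta,L/m$. Start each particle independently and uniformly in a ball of radius $\ve$ around the minimizer of some $V_l$, using every ball at least once. The same bounds verify the hypotheses of Theorem~\ref{thm:seed}, with $B$ depending only on $d,\eta,L/m,w_*$.
\end{example}

\begin{example}[Low temperature]
Let $V=\beta U$, where $U\in C^2(\R^d)$ satisfies $\liminf_{|x|\to\infty}U(x)/|x|>0$ and has finitely many global minimizers, all nondegenerate. Nothing is assumed about its other critical points. Let $\Delta(x)$ be the distance to the set of global minimizers, and put $s=\sqrt\beta\,\Delta(x)$ and $\ve=\ve_0/\sqrt\beta$.

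We have $U-\min U\ge\min(\Delta,\Delta^2)/C$, with a quadratic upper bound near the minimizers. Hence, with constants independent of $\beta\ge1$,
\[
\pi\le C\beta^{d/2}e^{-s/C},\qquad\pi\ge\beta^{d/2}/C\ \text{ on }\{s\le1\},\qquad\Kve*\pi^p\ge\frac{\beta^{pd/2}}{C(1+s)^{d+3}}\ \text{ for }p=\tfrac12,1.
\]
These bounds give \eqref{A2} with $\Theta$ independent of $\beta$. They also give \eqref{A1} on $\{\Delta\ge1\}$ for large $\beta$. On $\{\Delta\le1\}$, restrict $\Kve$ to the unit ball and use Jensen's inequality. This gives $\Kve*\sqrt\pi\ge(1-d\ve^2)e^{-Ld\ve_0^2/4}\sqrt\pi$, where $L$ bounds $\nabla^2U$ on $\{\Delta\le2\}$. So \eqref{A1} holds if we first take $\ve_0$ small and then $\beta$ large.

Start the particles independently and uniformly in balls of radius $\beta^{-1/2}$ around the global minimizers, using every ball at least once. Then Theorem~\ref{thm:seed} applies with $B$ independent of $\beta$. For $N\ge N_0$, the system returns $N$ nearly independent samples after $O(N\log^2N)$ evaluations of $U$ on average, uniformly as $\beta\to\infty$.
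\end{example}

The second term in \eqref{eq:main} is the chance that the initial particles miss a mode. The next result shows that it cannot be removed or substantially improved.

\begin{proposition}\label{prop:lower}
Let $\varphi$ be the standard Gaussian density, $\ve^2=\eta/(7d)$, $0<p\le1/2$, $M\ge1$ and $p'=e^{-M}p$. Put
\[
\pi=(1-p)\varphi+p\,\varphi(\cdot-Re_1),\qquad\rho_0=(1-p')\varphi+p'\varphi(\cdot-Re_1).
\]
Then Assumption~\ref{ass} holds with $\Theta=C(d,\eta)/p$, and $e^{-M}\pi\le\rho_0\le2\pi$. If $Np\ge2$ and $P_0=\rho_0^{\otimes N}$, then for every $t\ge0$,
\[
\liminf_{R\to\infty}\TV{P_t-\Pi}\ge\tfrac12\exp(-2Ne^{-M}p).
\]
\end{proposition}
\begin{proof}
Assumption~\ref{ass} follows from Example~\ref{ex:mix}. Let $H=\{x:x\cdot e_1>R/2\}$, and let $E$ be the set of configurations with no particle in $H$. By invariance of $\Pi$, we have $P_s\le2^N\Pi$ for all $s$. By Lemma~\ref{lem:c}(i), probability leaves $E$ at a rate at most
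\[
2^NN\log N\int_{H^c}\int_H\Kve(z-y)\ud z\,\pi(\mathrm dy),
\]
which tends to zero as $R\to\infty$. Therefore $\liminf P_t(E)\ge(1-p')^N$, whereas $\Pi(E)\to(1-p)^N$. Finally, $(1-p)^N\le e^{-N(p-p')}(1-p')^N\le\frac12(1-p')^N$ and $1-p'\ge e^{-2p'}$.
\end{proof}

In particular, no barrier-independent bound for \eqref{BDN} can make the error small with $N\ll e^M\Theta$. The proof also shows that the polynomial tails of $K$ do not by themselves carry particles to distant empty modes. The mixing in Theorem~\ref{thm:main} comes from the interaction.

\section{Convergence to the pure birth-death dynamics, uniformly in time}

We now justify calling \eqref{BDN} a particle version of \eqref{BD}. Assumption~\ref{ass} is not used in this section.

\begin{theorem}\label{thm:chaos}
Let $\pi$ be any positive probability density on $\R^d$. Suppose that $\rho_0\ge e^{-M}\pi$, $\KL(\rho_0|\pi)<\infty$ and $\int|x|\rho_0\ud x<\infty$, and let $\rho_t$ solve \eqref{BD}. Let $P_0=\rho_0^{\otimes N}$, and choose $\ve=\ve_N\to0$ with $N\ve_N^d/(\log N)^{2d+1}\to\infty$. Then for every $k$,
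\[
\lim_{N\to\infty}\ \sup_{t\ge0}\ \TV{P_t^k-\rho_t^{\otimes k}}=0.
\]
\end{theorem}
\begin{proof}
Constants here depend on $d,\rho_0,\pi$, but not on $N$ or $t$. Put $g_t=\rho_t/\pi$ and $\ell=1+2M+\log_+g_0\in L^1(\rho_0)$. By Theorem~\ref{thm:LSW} and Lemma~\ref{lem:c}(ii),
\begin{equation}\label{eq:apriori}
g_t\ge e^{-M},\qquad\rho_t\le e^{2M}\rho_0,\qquad\psi(g_t(x))\le\ell(x),\qquad c_\infty(g_t(x),g_t(z))\le\ell(x)\,g_t(z).
\end{equation}

\smallskip
\noindent\emph{Step 1: a coupling.} Let $Y^i$ start from $X_0^i$ and be driven by the same Poisson measure as $X^i$, with the rates $c_\infty(g_t(x),g_t(z))$. By \eqref{eq:flux}, $\rho_t$ solves the forward equation for these rates. Iterating Duhamel's formula shows that the law of $Y^i_t$, killed at explosion, is at most $\rho_t$. By \eqref{eq:apriori} the expected number of jumps in bounded time is then finite, so there is no explosion. Thus the $Y^i_t$ are independent with law $\rho_t$.

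Let $D=D_t$ be the set of $i$ for which $X^i$ and $Y^i$ have differed at some time up to $t$. An index $i\notin D$ enters $D$ at a rate at most
\[
\Delta_i=\int\big|c(r_i(Y^i),r_i(z))-c_\infty(g_t(Y^i),g_t(z))\big|\,\pi(\mathrm dz).
\]
We claim that
\begin{equation}\label{eq:claim}
\E\,\frac1N\sum_{i\notin D_t}\Delta_i\le C\,\frac{\E|D_t|}N+o(1),
\end{equation}
where $o(1)$ is bounded uniformly in $N$ and $t$ and tends to zero for each $t$.

Let $\bar\rho_i=\frac1{N-1}\sum_{j\ne i}\Kve(\cdot-Y^j)$ and $\zeta_i=\bar\rho_i(Y^i)/\rho_t(Y^i)-1$. Kernel density estimates are $L^1$-consistent for every density when $\ve\to0$ and $N\ve^d\to\infty$ \cite{Dev}. By independence, it follows that
\begin{equation}\label{eq:dev}
\E|\zeta_i|=\E\|\bar\rho_i-\rho_t\|_{L^1}\to0.
\end{equation}
We estimate $\Delta_i$ by four successive replacements.

\smallskip
(a) \emph{Replace $r_i(Y^i)$ by $\bar\rho_i(Y^i)/\pi(Y^i)$.} By Lemma~\ref{lem:c}(i) and (iv), the error is at most the minimum of $\log N$ and
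\[
\Big|\log\frac{\hat\rho_i(Y^i)}{\bar\rho_i(Y^i)}\Big|\le\frac{\omega(Y^i)}{\sum_{j\notin D,\,j\ne i}\Kve(Y^i-Y^j)},\qquad\omega=\sum_{j\in D}\big(\Kve(\cdot-X^j)+\Kve(\cdot-Y^j)\big).
\]
We sum over $i\notin D$ by a counting argument of the kind used by Stone \cite{Stone}. Partition $\R^d$ into cubes of side $\ve$. If a cube $Q$ contains $n\ge2$ of the points $Y^i$ with $i\notin D$, their denominators are at least $(n-1)\ve^{-d}/C$. Their total contribution is at most $C\ve^d\sup_Q\omega\le C\int_Q\omega$, by \eqref{eq:K}. Since $\int\omega=2|D|$, all such cubes together contribute at most $C|D|$.

Any other cube contributes at most $\log N$, and only if it contains some $Y^i$. With $R=\log^2N$, the expected number of cubes containing some $Y^i$ is at most
\[
C(R/\ve)^d+N\rho_t(|x|>R)\le C(R/\ve)^d+CN/R=o(N/\log N).
\]

(b) \emph{Replace $\bar\rho_i(Y^i)/\pi(Y^i)$ by $g_t(Y^i)$.} The error is at most $|\log(1+\zeta_i)|$. If $\zeta_i<0$, it is also at most $\psi(g_t(Y^i))$, by monotonicity and Lemma~\ref{lem:c}(ii). It is therefore bounded by $2|\zeta_i|+\ell(Y^i)\one_{|\zeta_i|>1/2}$. The expectation tends to zero by \eqref{eq:dev} and the integrability of $\ell$.

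\smallskip
(c) \emph{Replace $r_i(z)$ by $g_t(z)$.} By Lemma~\ref{lem:c}(iv) and \eqref{eq:apriori}, the error is at most
\[
\ell(Y^i)\,\|\hat\rho_i-\rho_t\|_{L^1}\le\ell(Y^i)\,\|\bar\rho_i-\rho_t\|_{L^1}+4\,\ell(Y^i)\frac{|D|}N.
\]
The first term has expectation $o(1)$, by independence and \eqref{eq:dev}. The average over $i$ of the second is at most $C|D|/N+4\,|\frac1N\sum_i\ell(Y^i)-\E\ell(Y^1)|$. The last term tends to zero in mean, by the law of large numbers.

\smallskip
(d) \emph{Replace $c$ by $c_\infty$.} The expected error tends to zero by \eqref{eq:apriori} and dominated convergence.

\smallskip
This proves \eqref{eq:claim}. Gronwall's inequality and exchangeability now give, for each $t$,
\begin{equation}\label{eq:finite}
\pb(1\in D_t)\to0,\qquad\E\big[\one_{1\notin D_t}\Delta_1\big]\to0.
\end{equation}
In particular, $\sup_{t\le T}\TV{P_t^k-\rho_t^{\otimes k}}\le k\,\pb(1\in D_T)\to0$ for every $T$.

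\smallskip
\noindent\emph{Step 2: convergence of the entropy.} We prove lower semicontinuity of the dissipation, as in the gradient flow approach to hydrodynamic limits \cite{SS,FS}. Let $q(v)=v+1-e^{-v}$. For $a,b>0$, the function $v\mapsto a\,q(v)+b\,q(-v)$ is concave and vanishes at $0$. Its maximum is $(a-b)\log(a/b)$, attained at $v=\log(a/b)$.

Fix $\Lambda>1$ and let $\phi=\log(g_t\wedge\Lambda)$, which is bounded. In $\mathcal D(F_t)$, lower the rates to $c_i\wedge\Lambda$ and use the bound just stated with $v=\phi(x_i)-\phi(z)$. The symmetry of the rates and exchangeability give
\[
\frac1N\mathcal D(F_t)\ge\E\int\big(c_1(X_t,z)\wedge\Lambda\big)\,q\big(\phi(X^1_t)-\phi(z)\big)\,\pi(\mathrm dz).
\]
By \eqref{eq:finite} and a symmetrization, the right side converges as $N\to\infty$ to
\[
\frac12\iint\big(c_\infty(g_t(x),g_t(z))\wedge\Lambda\big)\big[g_t(x)\,q(v)+g_t(z)\,q(-v)\big]\,\pi(\mathrm dx)\pi(\mathrm dz),\qquad v=\phi(x)-\phi(z).
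\]
The bracket is nonnegative, because $v$ lies between $0$ and $\log(g_t(x)/g_t(z))$. Letting $\Lambda\to\infty$, Fatou's lemma yields
\[
\liminf_{N\to\infty}\frac1N\mathcal D(F_t)\ge\frac12\iint\log^2\frac{g_t(x)}{g_t(z)}\,\rho_t(\mathrm dx)\rho_t(\mathrm dz)=\Var_{\rho_t}(\log g_t).
\]
The explicit formula for $\rho_t$ shows that $\KL(\rho_t|\pi)$ is continuous on $[0,\infty)$, with derivative $-\Var_{\rho_t}(\log g_t)$ for $t>0$. By \eqref{eq:EDI} and Fatou's lemma in time,
\begin{equation}\label{eq:entchaos}
\limsup_{N\to\infty}\frac1N\KL(P_T|\Pi)\le\KL(\rho_T|\pi)\qquad\text{for every }T.
\end{equation}

\smallskip
\noindent\emph{Step 3: large times.} Both $\KL(P_t|\Pi)$ and $\KL(\rho_t|\pi)$ are nonincreasing. By \eqref{eq:entchaos} and the inequalities of Han and Pinsker,
\[
\limsup_{N\to\infty}\ \sup_{t\ge T}\TV{P_t^k-\rho_t^{\otimes k}}\le\sqrt{2k\KL(\rho_T|\pi)}.
\]
The right side tends to zero as $T\to\infty$, by Theorem~\ref{thm:LSW}. Together with Step 1, this completes the proof.
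\end{proof}

\begin{remark}
Step 3 uses the exact invariance of $\Pi$, which makes the entropy of the particle system monotone. This property is not available for the kernelized equation of \cite{LSW}, and Theorem~\ref{thm:chaos} does not settle the convergence of that equation on $\R^d$.
\end{remark}

\begin{thebibliography}{99}
\small

\bibitem{Barker} A.~A. Barker, \emph{Monte Carlo calculations of the radial distribution functions for a proton-electron plasma}, Aust. J. Phys. \textbf{18} (1965).

\bibitem{BLM} S.~Boucheron, G.~Lugosi and P.~Massart, \emph{Concentration inequalities}, Oxford University Press, 2013.

\bibitem{CDF} G.~Clart\'e, A.~Diez and J.~Feydy, \emph{Collective proposal distributions for nonlinear MCMC samplers: mean-field theory and fast implementation}, Electron. J. Stat. \textbf{16} (2022); arXiv:1909.08988.

\bibitem{Dev} L.~Devroye, \emph{The equivalence of weak, strong and complete convergence in $L_1$ for kernel density estimates}, Ann. Statist. \textbf{11} (1983).

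\bibitem{DP} C.~Domingo-Enrich and A.-A. Pooladian, \emph{An explicit expansion of the Kullback-Leibler divergence along its Fisher-Rao gradient flow}, Trans. Mach. Learn. Res. (2023).

\bibitem{FS} M.~Fathi and M.~Simon, \emph{The gradient flow approach to hydrodynamic limits for the simple exclusion process}, in From Particle Systems to Partial Differential Equations III, Springer, 2016.

\bibitem{HIS} R.~Han, G.~Iyer and D.~Slep\v{c}ev, \emph{Time-complexity of sampling from a multimodal distribution using sequential Monte Carlo}, arXiv:2508.02763.

\bibitem{KLV} F.~Koehler, H.~Lee and T.-D. Vuong, \emph{Efficiently learning and sampling multimodal distributions with data-based initialization}, arXiv:2411.09117.

\bibitem{LLM} P.~Lazi\'c, L.~Liu and M.~B. Majka, \emph{On propagation of chaos for the Fisher-Rao gradient flow in entropic mean-field optimization}, AISTATS 2026; arXiv:2602.15094.

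\bibitem{LS} H.~Lee and M.~Santana-Gijzen, \emph{Sampling from multimodal distributions with warm starts: Non-asymptotic bounds for the Reweighted Annealed Leap-Point Sampler}, arXiv:2512.17977.

\bibitem{LWZ} M.~Lindsey, J.~Weare and A.~Zhang, \emph{Ensemble Markov chain Monte Carlo with teleporting walkers}, SIAM/ASA J. Uncertain. Quantif. \textbf{10} (2022); arXiv:2106.02686.

\bibitem{LMS} L.~Liu, M.~B. Majka and \L.~Szpruch, \emph{Polyak--\L ojasiewicz inequality on the space of measures and convergence of mean-field birth-death processes}, Appl. Math. Optim. \textbf{87} (2023).

\bibitem{LLN} Y.~Lu, J.~Lu and J.~Nolen, \emph{Accelerating Langevin sampling with birth-death}, arXiv:1905.09863.

\bibitem{LSW} Y.~Lu, D.~Slep\v{c}ev and L.~Wang, \emph{Birth-death dynamics for sampling: Global convergence, approximations and their asymptotics}, Nonlinearity \textbf{36} (2023); arXiv:2211.00450.

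\bibitem{Mon} P.~Monmarch\'e, \emph{General-purpose post-sampling reweighting method for multimodal target measures}, arXiv:2602.12027.

\bibitem{PHHV} B.~Pampel, S.~Holbach, L.~Hartung and O.~Valsson, \emph{Sampling rare event energy landscapes via birth-death augmented dynamics}, Phys. Rev. E \textbf{107} (2023).

\bibitem{SS} E.~Sandier and S.~Serfaty, \emph{Gamma-convergence of gradient flows with applications to Ginzburg-Landau}, Comm. Pure Appl. Math. \textbf{57} (2004).

\bibitem{SG} D.~L. Scharfetter and H.~K. Gummel, \emph{Large-signal analysis of a silicon Read diode oscillator}, IEEE Trans. Electron Devices \textbf{16} (1969).

\bibitem{Stone} C.~J. Stone, \emph{Consistent nonparametric regression}, Ann. Statist. \textbf{5} (1977).

\bibitem{Warnes} G.~R. Warnes, \emph{The normal kernel coupler: an adaptive Markov chain Monte Carlo method for efficiently sampling from multi-modal distributions}, technical report, University of Washington, 2001.

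\bibitem{Wil} S.~Willerton, \emph{Spread: a measure of the size of metric spaces}, arXiv:1209.2300.

\bibitem{ZM} J.-J. Zhu and A.~Mielke, \emph{Kernel approximation of Fisher-Rao gradient flows}, arXiv:2410.20622.

\end{thebibliography}
\end{document}
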